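# A short proof of Auscher's theorem on Riesz transforms of elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher proved that the Riesz transform of a divergence form elliptic operator $L$ with bounded complex coefficients is bounded on $L^p(\mathbb R^n)$ if and only if $q_-(L)<p<q_+(L)$. We give a short derivation of this theorem from the case $p=2$. It includes the failure at both endpoints and the reverse inequality in Auscher's full range. All the positive estimates come from one level-set lemma. The proof uses no weak-type extrapolation theorem, no Calderón–Zygmund decomposition of Sobolev functions, no square functions and no Hardy spaces.

## 1. Introduction

Let $n\ge1$, and let $A$ be a bounded measurable complex $n\times n$ matrix on $\mathbb R^n$ with $\operatorname{Re}A\xi\cdot\bar\xi\ge\mu|\xi|^2$ for some $\mu>0$ and all $\xi\in\mathbb C^n$. Let $L=-\operatorname{div}A\nabla$ be defined by its form on $W^{1,2}$. An operator $T$ on $L^2$ is *$L^p$-bounded* if $\|Tf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$.

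Let $p_-$ and $p_+$ be the infimum and supremum of those $p\in(1,\infty)$ for which $(e^{-tL})_{t>0}$ is uniformly $L^p$-bounded. Define $q_-$ and $q_+$ in the same way for $(\sqrt t\,\nabla e^{-tL})_{t>0}$. Write $p_*=np/(n+p)$. Write $p^*=np/(n-p)$ if $p<n$, and $p^*=\infty$ otherwise.

**Theorem** (Auscher [A2]). *Let $1<p<\infty$.*

**(a)** *The Riesz transform $\nabla L^{-1/2}$ is $L^p$-bounded if and only if $q_-<p<q_+$.*

**(b)** *If $(p_-)_*<p<p_+$, then $\|L^{1/2}u\|_p\lesssim\|\nabla u\|_p$ for all $u\in W^{1,2}$.*

**(c)** *One has $q_-=p_-$ and $(q_+)^*\le p_+$. For $q_-<p<q_+$, the operator $L^{1/2}$ extends to an isomorphism from $\dot W^{1,p}$ onto $L^p$.*

Part (a) is the main theorem of [A2]. That memoir also contains related estimates for the functional calculus and for square functions, which we neither use nor reprove.

### Earlier proofs

The proof in [A2] has four separate components.

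1. Boundedness for $p<2$ uses the Calderón–Zygmund decomposition and a weak-type criterion, following Blunck–Kunstmann [BK] and Hofmann–Martell [HM].
2. Boundedness for $p>2$ uses the two-parameter good-$\lambda$ inequality of Auscher–Coulhon–Duong–Hofmann [ACDH]. Shen [Sh] found a related argument for real coefficients, based on [CP].
3. Part (b) for $p<2$ is the most involved step. It uses a Calderón–Zygmund decomposition for Sobolev functions [A1], a second weak-type argument and interpolation for Sobolev spaces. It also needs an $L^q$ square function estimate for $L$, which takes a further extrapolation argument.
4. The endpoints in (a) are excluded by combining (b) with Shneiberg's theorem on complex interpolation scales [Sn]. So component 3 is needed even for (a) alone.

The later complete treatments that I know cover more general settings, but are not lighter. Bechtel [B] treats systems on open sets and retains components 1, 3 and 4. Auscher and Egert [AE] reach exponents $p\le1$ and use Hardy spaces adapted to $L$. The recent argument of [CDLY] on manifolds uses positivity and self-adjointness, which are not available here.

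### What is new

The main new step is Proposition 6(III), which replaces all of component 3 by a short local argument. The dual form of (b) is an estimate for the gradient part of the flux $A\nabla u$. This field is curl-free and has divergence $-Lu$, on which the semigroup acts directly. Locally, a curl-free field is one Sobolev exponent more integrable than its divergence. This produces the exponent $(p_-)_*$.

As a result, components 1–3 become three applications of one lemma (Lemma 5), all with the same local $L^2$ estimate (Lemma 3). For component 4 we prove the case of Shneiberg's theorem that we need by truncating a function at one height (Lemma 7).

The supporting lemmas are known in substance. We prove all of them, and credit their sources where they appear.

### What is assumed

As in [A2], the one deep input is the case $p=2$.

**Kato's estimate** [AHLMT]. *The domain of $L^{1/2}$ is $W^{1,2}$, and $\|L^{1/2}u\|_2\simeq\|\nabla u\|_2$.*

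We also use the following standard facts about operators defined by sectorial forms [H]. Here $(\cdot,\cdot)$ is the inner product of $L^2$.

- The semigroup is contractive on $L^2$. For $\alpha>0$, $\|(tL)^\alpha e^{-tL}\|_{2\to2}\le C$, where $C$ depends only on $\alpha$ and the angle of the form.
- Since $L$ is injective, $L^{1/2}$ has dense range, and $f=\frac2{\sqrt\pi}\int_0^\infty L^{1/2}e^{-\tau^2L}f\,d\tau$ as an improper integral in $L^2$.
- For $u,v\in W^{1,2}$, one has $(L^{1/2}u,(L^*)^{1/2}v)=(A\nabla u,\nabla v)$.

The remaining tools are classical: the Riesz–Thorin and Hardy–Littlewood theorems, the Poincaré, Sobolev and Gagliardo–Nirenberg inequalities, and the $L^p$-boundedness of $R_0=\nabla(-\Delta)^{-1/2}$ for $1<p<\infty$.

### Notation

Implicit constants may depend on $L$ and the exponents, but not on functions, sets or scales. A tilde marks the object built from $A^*$ instead of $A$. Thus $\tilde L=L^*$ and $p_-=(\tilde p_+)'$.

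The Riesz transform $R=\nabla L^{-1/2}$ is the bounded operator on $L^2$ with $RL^{1/2}u=\nabla u$. The third fact above and density give
$$\tilde R^*AR=I,\qquad L^{1/2}u=\tilde R^*A\nabla u .\tag{1}$$
Let $\Pi=R_0R_0^*$ be the orthogonal projection of $L^2(\mathbb R^n;\mathbb C^n)$ onto the closure of $\nabla W^{1,2}$. Fix $m=n+1$, and for $r>0$ put
$$P_r=e^{-r^2L},\qquad G_r=r\nabla P_r,\qquad D_r=(\tilde G_r)^*,\qquad B_r=(I-P_r)^m .$$

A family $T=(T_r)_{r>0}$ is *of type $(a,b)$* if $\|T_rf\|_b\lesssim r^{n/b-n/a}\|f\|_a$ for $f\in L^2\cap L^a$. Types compose, and $T$ is of type $(a,b)$ exactly when $T^*$ is of type $(b',a')$.

Cubes have sides parallel to the axes. Put
$$\langle f\rangle_{q,Q}=\Big(\frac1{|Q|}\int_Q|f|^q\Big)^{1/q},\qquad [f]_Q=\sup_{Q'\supset Q}\langle f\rangle_{2,Q'} ,$$
where $Q'$ runs over cubes. Note that $[f]_Q\le|Q|^{-1/2}\|f\|_2$. If $Q$ has side $r$, then Cauchy–Schwarz gives $\sum_{k\in\mathbb Z^n,\,|k|\le2^j}\langle f\rangle_{2,Q+rk}\lesssim2^{jn}[f]_Q$ for $j\ge0$. Since $m>n$, it follows that
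$$\sum_{k\in\mathbb Z^n}(1+|k|)^{-m}\langle f\rangle_{2,Q+rk}\lesssim[f]_Q .\tag{2}$$

## 2. The semigroup

The first two lemmas follow the method of Davies [D].

**Lemma 1.** *Let $T$ be $P$, $G$, $D$ or the adjoint of one of them. If $E,E'$ are measurable sets at distance $d$, then*
$$\|1_ET_r1_{E'}\|_{2\to2}\lesssim e^{-d/r}.\tag{3}$$

*Proof.* By duality it suffices to treat $P$ and $G$. Let $\phi=r^{-1}\min(\operatorname{dist}(\cdot,E'),d)$. The operator $L_\phi=r^2e^\phi Le^{-\phi}+\kappa$ is associated with the form
$$r^2\big(A(\nabla u-u\nabla\phi),\nabla v+v\nabla\phi\big)+\kappa(u,v).$$
We have $r|\nabla\phi|\le1$. So for a large constant $\kappa$ depending only on $A$, this form is bounded and coercive for the norm $\|u\|_2+r\|\nabla u\|_2$, uniformly in $r$ and $\phi$. Hence $u=e^{-L_\phi}f$ satisfies
$$\|u\|_2^2+r^2\|\nabla u\|_2^2\lesssim|(L_\phi u,u)|\lesssim\|f\|_2^2 .$$
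Now $e^\phi P_re^{-\phi}f=e^\kappa u$ and $e^\phi G_re^{-\phi}f=e^\kappa r(\nabla u-u\nabla\phi)$. Since $\phi=0$ on $E'$ and $\phi=d/r$ on $E$, (3) follows. ∎

**Lemma 2.** *Suppose $T$ satisfies (3) and is of type $(2,s)$, and let $2\le q<s$. Then $T$ is of type $(q,q)$. Moreover, there is $c>0$ such that for every cube $Q$ of side $r$ and every $t\in[r,mr]$,*
$$\langle T_tf\rangle_{q,3Q}\lesssim\sum_{k\in\mathbb Z^n}e^{-c|k|}\langle f\rangle_{2,Q+rk}\lesssim[f]_Q .\tag{4}$$

*Proof.* Riesz–Thorin gives $\|1_{3Q}T_t1_{Q+rk}\|_{2\to q}\lesssim r^{n/q-n/2}e^{-c|k|}$. Summing over $k$ and using (2) gives (4).

For type $(q,q)$, apply the first inequality in (4), with $t=r$, to all cubes of a grid of side $r$. Then use $\langle f\rangle_{2,Q}\le\langle f\rangle_{q,Q}$ and $\ell^1*\ell^q\subset\ell^q$. ∎

The next lemma says that $RB_r$ is essentially local at scale $r$. The use of $B_r$ for this purpose goes back to [BK, HM, ACDH].

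**Lemma 3.** *If $Q$ has side $r$, then $\langle RB_rf\rangle_{2,3Q}\lesssim[f]_Q$ for scalar $f\in L^2$, and $\langle B_r\tilde R^*f\rangle_{2,3Q}\lesssim[f]_Q$ for vector-valued $f\in L^2$.*

*Proof.* We have $B_r\tilde R^*=(\tilde R\tilde B_r)^*$. So by (2) it suffices to prove, for sets $E,E'$ at distance $d$, that
$$\|1_ERB_r1_{E'}\|_{2\to2}\lesssim(1+d/r)^{-m}.$$
For $d\le r$ this follows from Kato's estimate. For $d>r$, write
$$RB_rf=\frac2{\sqrt\pi}\int_0^\infty G_\tau B_rf\,\frac{d\tau}\tau$$
and split the integral at $\rho=\sqrt{rd}$.

Since $I-P_r=L\int_0^{r^2}e^{-tL}dt$, we have
$$\|G_\tau B_r\|_{2\to2}\lesssim\tau r^{2m}\|L^{m+1/2}P_\tau\|_{2\to2}\lesssim(r/\tau)^{2m}.$$
So the range $\tau>\rho$ contributes at most $C(r/\rho)^{2m}=C(r/d)^m$.

For $\tau<\rho$, expand $B_r$. Then $G_\tau B_r$ is a fixed linear combination of the operators $(\tau/t)G_t$, where $t=(\tau^2+jr^2)^{1/2}\lesssim\rho$ and $0\le j\le m$. By Lemma 1,
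$$\frac\tau t\,\|1_EG_t1_{E'}\|_{2\to2}\lesssim\frac\tau t\Big(\frac td\Big)^{2m}\lesssim\frac\tau\rho\Big(\frac\rho d\Big)^{2m}.$$
So this range also contributes at most $C(r/d)^m$. ∎

The relations between the critical exponents are due to Auscher [A2].

**Lemma 4.**

**(i)** *$P$ and $D$ are of type $(2,s)$ for $2\le s<p_+$, and $G$ is of type $(2,s)$ for $2\le s<q_+$.*

**(ii)** *$q_-=p_-$ and $(q_+)^*\le p_+$.*

**(iii)** *If $1<p<\infty$ and $R$ is $L^p$-bounded, then $q_-\le p\le q_+$.*

*Proof.* We use the following consequence of Lemma 2 and duality. Let $a\le2\le s$. If $P$ is of type $(2,s)$ then $s\le p_+$, and if $P$ is of type $(a,2)$ then $a\ge p_-$. The same holds for $G$ and $q_\pm$.

*Step 1* (Nash's argument, in a form due to Coulhon [C]). Let $p_-<a<2$, and put $\gamma=n/a-n/2$ and $\theta=\gamma/(1+\gamma)$. For $f\in L^2\cap L^a$, the Gagliardo–Nirenberg inequality gives
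$$\|P_{2r}f\|_2\lesssim\|\nabla P_{2r}f\|_2^\theta\,\|P_{2r}f\|_a^{1-\theta}\lesssim r^{-\theta}\|P_rf\|_2^\theta\,\|f\|_a^{1-\theta}.$$
Hence the finite number $X=\sup_{0<r\le N}r^\gamma\|P_rf\|_2$ satisfies $X\lesssim X^\theta\|f\|_a^{1-\theta}$, uniformly in $N$. So $P$ is of type $(a,2)$. The same is true of $G$, because $G_{\sqrt2r}=\sqrt2\,G_rP_r$. Thus $q_-\le p_-$. Applying this step to $L^*$ and taking adjoints proves (i) for $P$ and $D$.

Call $p\in(1,\infty)$ *good* if $G$ is of type $(p,p)$ or $R$ is $L^p$-bounded. By interpolation, the good exponents form an interval containing $2$.

*Step 2.* Let $p\ge2$ be good, and suppose that $P$ is of type $(2,a)$ for some $a\in[2,p]$. Since $a$ is good, one of the factorizations
$$G_{\sqrt2r}=\sqrt2\,G_rP_r=\sqrt2\,R\,P_r\,(rL^{1/2}P_r)$$
shows that $G$ is of type $(2,a)$. For $a\le b<a^*$, the Sobolev inequality
$$\|u\|_b\lesssim r^{n/b-n/a}\big(\|u\|_a+r\|\nabla u\|_a\big)$$
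then shows that $P$ is of type $(2,b)$.

Starting from $a=2$, we reach $a=p$ in finitely many steps. So $G$ is of type $(2,p)$, and $p\le q_+$ and $p^*\le p_+$. This proves (i) for $G$, the inequality in (ii), and (iii) for $p\ge2$.

*Step 3.* It remains to show that no $p<p_-$ is good. Suppose one is, so that $p_->1$. Step 2 for $L^*$ gives $2^*\le\tilde p_+=(p_-)'<\infty$. Hence $n\ge3$ and $p_-\le2_*$. After increasing $p$, we may assume $p<p_-<p^*<2$. By Step 1 and the Sobolev inequality,
$$\|P_ru\|_2\lesssim r^{n/2-n/p^*}\|u\|_{p^*}\lesssim r^{1+n/2-n/p}\|\nabla u\|_p\qquad(u\in W^{1,2}).\tag{5}$$

Let $f\in L^2\cap L^p$. If $G$ is of type $(p,p)$, apply (5) to $u=P_rf$.

If instead $R$ is $L^p$-bounded, then $Rf$ is an $L^2$ limit of gradients and lies in $L^p$. By the Sobolev inequality, $Rf=\nabla u$ with $u\in L^{2^*}\cap L^{p^*}\subset L^2$. By (1), $f=L^{1/2}u$. Therefore
$$\|P_{\sqrt2r}f\|_2=\|L^{1/2}P_rP_ru\|_2\lesssim r^{-1}\|P_ru\|_2,$$
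and we apply (5) to this $u$.

In both cases $P$ is of type $(p,2)$. This contradicts $p<p_-$. ∎

In particular, **(4) holds for $T=P$ and $T=D$ when $2\le q<p_+$, and for $T=G$ when $2\le q<q_+$.**

## 3. The level-set lemma

The following is a version of the criteria in [CP, ACDH, Sh]. We estimate an integral over a level set, as in [G, AM], which makes the proof short.

**Lemma 5.** *Let $2<p<q<\infty$, $F\in L^2$ and $f\in L^2\cap L^p$. Suppose that on each cube $Q$ one can write $F=W+V$, with $W$ and $V$ depending on $Q$, so that*
$$\langle W\rangle_{2,Q}\le C_0[f]_Q,\qquad\langle V\rangle_{q,Q}\le C_0\big([f]_Q+[F]_Q\big).\tag{6}$$
*Then $\|F\|_p\le C(n,p,q,C_0)\|f\|_p$.*

*Proof.* Let $\mathcal Mg(x)=\sup_{Q\ni x}\langle g\rangle_{2,Q}$. This operator is of weak type $(2,2)$ and bounded on $L^p$. Put $h=|F|+|f|$ and $H=\mathcal Mh$.

For $\lambda>0$, the set $\Omega=\{H>\lambda\}$ is open and has finite measure. So it is the disjoint union of the maximal dyadic cubes $Q$ contained in it. The parent $\hat Q$ of such a cube contains a point outside $\Omega$, and therefore $[h]_{\hat Q}\le\lambda$. Use the decomposition on $\hat Q$, and put $w=|W|+|f|$ and $v=|V|$. Then $h\le w+v$ on $Q$, and
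$$\int_Qw^2\lesssim\int_Q(\mathcal Mf)^2,\qquad\int_Qv^q\lesssim\lambda^q|Q| .$$

Let $K\ge1$. At each point of $Q$, either $h\le2w$ or $h\le2v$. Hence
$$h^21_{\{h>K\lambda\}}\le4w^2+2^q(K\lambda)^{2-q}v^q\quad\text{on }Q.$$
We have $\{h>K\lambda\}\subset\Omega$ up to a null set, and $H\le K\lambda+\mathcal M(h1_{\{h>K\lambda\}})$. Using the weak type bound and then summing over $Q$, we get
$$(K\lambda)^2|\{H>2K\lambda\}|\lesssim\int_{\{h>K\lambda\}}h^2\lesssim\int_{\{H>\lambda\}}(\mathcal Mf)^2+K^{2-q}\lambda^2|\{H>\lambda\}|,$$
with constants independent of $K$ and $\lambda$.

Put $H_N=\min(H,N)$. It lies in $L^p$ because $H$ lies in weak $L^2$. Multiply the last estimate by $K^{-2}\lambda^{p-3}$ and integrate over $0<\lambda<N$. Since $H_N\le H_{2KN}$, this gives
$$K^{-p}\|H_N\|_p^p\lesssim K^{-2}\int(\mathcal Mf)^2H_N^{p-2}+K^{-q}\|H_N\|_p^p .$$
As $q>p$, we can fix $K$ so large that the last term is absorbed. Hölder's inequality then gives $\|H_N\|_p\lesssim\|\mathcal Mf\|_p\lesssim\|f\|_p$. Let $N\to\infty$. ∎

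## 4. Three applications

**Proposition 6.** *Let $2<p<\infty$.*

**(I)** *If $p<p_+$, then $\tilde R^*$ is $L^p$-bounded.*

**(II)** *If $p<q_+$, then $R$ is $L^p$-bounded.*

**(III)** *If $p<(p_+)^*$, then $\Pi AR$ is $L^p$-bounded.*

*Proof.* In each case choose $q$ strictly between $p$ and the stated upper bound. Let $f\in L^2\cap L^p$, and let $F$ be its image under the operator in question. By Lemma 5 it suffices to verify (6) on an arbitrary cube $Q$, of side $r$ say. Write
$$I-B_r=\sum_{j=1}^mc_jP_{t_j},\qquad t_j=r\sqrt j,\qquad c_j=(-1)^{j+1}\binom mj .$$

**(I)** Take $W=B_rF$ and $V=\sum_jc_jP_{t_j}F$. Lemma 3 bounds $W$, and (4) for $P$ bounds $V$.

**(II)** Here we follow [ACDH]. Take $W=RB_rf$ and $V=\sum_jc_jRP_{t_j}f$. Lemma 3 bounds $W$. For $V$ we need $\langle RP_tf\rangle_{q,Q}\lesssim[Rf]_Q$ when $r\le t\le mr$. By density in $L^2$ and Fatou's lemma, it suffices to prove this for $f=L^{1/2}u$ with $u\in W^{1,2}$. It then reads
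$$\langle\nabla P_tu\rangle_{q,Q}\lesssim[\nabla u]_Q .\tag{7}$$

We first check that a constant may be subtracted from $u$. Let $\chi\in C_c^\infty$ equal $1$ on the unit ball, and put $\chi_N=\chi(\cdot/N)$. For $\varphi\in C_c^\infty$,
$$(\chi_N-P_t\chi_N,\varphi)=2\int_0^t(A\nabla\chi_N,\tilde G_\tau\varphi)\,d\tau .$$
By Lemma 1, this is $O(N^{n/2}e^{-N/(2t)})$ as $N\to\infty$. So $P_t\chi_N\to1$ and $G_t\chi_N\to0$ as distributions.

Let $u_Q$ be the mean of $u$ on $Q$. Apply (4) for $G$ to $u-u_Q\chi_N$, and let $N\to\infty$. Weak lower semicontinuity on the left and dominated convergence on the right give
$$r\langle\nabla P_tu\rangle_{q,Q}\lesssim\sum_ke^{-c|k|}\langle u-u_Q\rangle_{2,Q+rk}.$$
Poincaré's inequality on a cube of side $(1+|k|)r$ containing $Q$ and $Q+rk$ gives
$$\langle u-u_Q\rangle_{2,Q+rk}\lesssim(1+|k|)^{1+n/2}\,r\,[\nabla u]_Q .$$
This proves (7).

**(III)** Choose $s$ with $2\le s<p_+$ and $s\le q<s^*$, so that $0\le1/s-1/q<1/n$. Here $F=\Pi ARf$. Take
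$$W=\Pi\big(1_{3Q}\,ARB_rf\big),\qquad V=F-W .$$
Since $\Pi$ is a contraction on $L^2$, Lemma 3 gives
$$\langle W\rangle_{2,3Q}\lesssim[f]_Q,\qquad\langle V\rangle_{2,3Q}\lesssim[f]_Q+[F]_Q .\tag{8}$$

The field $V$ is curl-free, because it lies in the range of $\Pi$. We compute its divergence. By (1) for $L^*$, we have $(ARg,\nabla v)=(g,\tilde L^{1/2}v)$ for $g\in L^2$ and $v\in W^{1,2}$. So for $\varphi\in C_c^\infty$,
$$(ARP_tf,\nabla\varphi)=(f,\tilde L^{1/2}\tilde P_t\varphi)=(ARf,\nabla\tilde P_t\varphi)=(F,\nabla\tilde P_t\varphi)=t^{-1}(D_tF,\varphi).$$
If $\varphi$ is supported in the interior of $3Q$, then $(V,\nabla\varphi)=(AR(I-B_r)f,\nabla\varphi)$. Hence, in the interior of $3Q$,
$$\operatorname{div}V=\sigma,\qquad\text{where }\ \sigma=-\sum_jc_jt_j^{-1}D_{t_j}F .$$
By (4) for $D$, we have $r\langle\sigma\rangle_{s,3Q}\lesssim[F]_Q$.

Let $\Gamma$ be the fundamental solution of $\Delta$, and put $V_1=\nabla\Gamma*(1_{3Q}\sigma)$. We have $|\nabla\Gamma(x)|\lesssim|x|^{1-n}$, and only $|x|\lesssim r$ contributes to $V_1$ on $3Q$. Since $0\le1/s-1/q<1/n$, Young's inequality gives
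$$\langle V_1\rangle_{q,3Q}\lesssim r\langle\sigma\rangle_{s,3Q}\lesssim[F]_Q .\tag{9}$$
In the interior of $3Q$, the field $V-V_1$ is curl-free and divergence-free, so its components are harmonic. The mean value property, (8) and (9) give
$$\|V-V_1\|_{L^\infty(Q)}\lesssim\langle V-V_1\rangle_{2,3Q}\lesssim[f]_Q+[F]_Q .$$
Together with (8) and (9), this proves (6). ∎

## 5. Openness

The next lemma is a special case of the stability theorems of Shneiberg [Sn] and Zafran [Z], in a form that keeps track of the inverse on $L^2$. The proof combines Marcinkiewicz's truncation with the absorption step of Gehring's lemma [G].

**Lemma 7.** *Let $S$ be bounded and invertible on $L^2$, and let $1<p<\infty$. Suppose that $S$ is $L^a$-bounded for all $a$ near $p$, and that $S^{-1}$ is $L^p$-bounded. Then $S^{-1}$ is $L^a$-bounded for all $a$ near $p$.*

*Proof.* The hypotheses also hold for $S^*$ and $p'$. So by duality it suffices to treat $a=p+\varepsilon$ for small $\varepsilon>0$. Fix $\delta\in(0,p-1)$ such that $S$ is $L^{p\pm\delta}$-bounded.

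Let $f\in L^2$ be a simple function, and put $h=S^{-1}f\in L^2\cap L^p$. For $\lambda>0$, put $h_1=h1_{\{|h|>\lambda\}}$ and $h_2=h-h_1$. Then $Sh_1=f-Sh_2$. Where $|Sh_1|>2\lambda$, the larger of $|f|$ and $|Sh_2|$ is at least $|Sh_1|/2>\lambda$. Hence, pointwise,
$$|Sh_1|^p\lesssim\lambda^\delta|Sh_1|^{p-\delta}+|f|^p1_{\{|f|>\lambda\}}+\lambda^{-\delta}|Sh_2|^{p+\delta}.$$
Integrate this, and use the $L^{p\pm\delta}$ bounds for $S$ and the bound $\|h_1\|_p\lesssim\|Sh_1\|_p$. The result is
$$\int_{\{|h|>\lambda\}}|h|^p\le C\int_{\{|f|>\lambda\}}|f|^p+C\int|h|^p\min\Big(\frac\lambda{|h|},\frac{|h|}\lambda\Big)^\delta .\tag{10}$$

For $y,N>0$ and $0<\varepsilon\le\delta/2$, direct integration gives
$$\int_0^N\varepsilon\lambda^{\varepsilon-1}\min\Big(\frac\lambda y,\frac y\lambda\Big)^\delta d\lambda\le\frac{3\varepsilon}\delta\min(y,N)^\varepsilon .$$
Multiply (10) by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over $0<\lambda<N$. The finite quantity $Y_N=\int|h|^p\min(|h|,N)^\varepsilon$ then satisfies
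$$Y_N\le C\|f\|_{p+\varepsilon}^{p+\varepsilon}+\frac{3C\varepsilon}\delta\,Y_N .$$
If also $\varepsilon\le\delta/(6C)$, we absorb the last term and let $N\to\infty$. This gives $\|S^{-1}f\|_{p+\varepsilon}\lesssim\|f\|_{p+\varepsilon}$. The bound extends to $L^2\cap L^{p+\varepsilon}$ by density and Fatou's lemma. ∎

## 6. Proof of the Theorem

**Sufficiency in (a).** The case $p=2$ is Kato's estimate, and the case $2<p<q_+$ is Proposition 6(II). If $q_-<p<2$, then $2<p'<\tilde p_+$ by Lemma 4(ii). So Proposition 6(I) for $L^*$ shows that $R^*$ is $L^{p'}$-bounded, and hence $R$ is $L^p$-bounded.

**Part (b).** Let $J$ be the open interval $(\max(1,(p_-)_*),\,p_+)$. We claim that
$$\tilde R^*A\Pi\ \text{ is $L^p$-bounded for every }p\in J.\tag{11}$$
This is clear for $p=2$. For $p>2$ it follows from Proposition 6(I). For $p<2$, the condition $p>(p_-)_*$ gives $2<p'<(\tilde p_+)^*$. So the adjoint $\Pi A^*\tilde R$ is $L^{p'}$-bounded, by Proposition 6(III) for $L^*$. This proves (11).

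By (1), $L^{1/2}u=\tilde R^*A\Pi\nabla u$, and (b) follows.

**Necessity in (a).** Put $S=\tilde R^*A\Pi R_0$. By (11), $S$ is $L^a$-bounded for all $a\in J$. By (1),
$$S(-\Delta)^{1/2}u=L^{1/2}u\qquad(u\in W^{1,2}).$$
Both square roots have dense range. So Kato's estimate shows that $S$ is invertible on $L^2$, and $RS=R_0$. Since $R_0^*R_0=I$, we obtain
$$R=R_0S^{-1},\qquad S^{-1}=R_0^*R .$$
Thus, for $1<a<\infty$, $R$ is $L^a$-bounded exactly when $S^{-1}$ is.

Suppose that $R$ is $L^p$-bounded. By Lemma 4, $p_-\le p\le q_+$ and $p<p^*\le(q_+)^*\le p_+$. So $p\in J$. Lemma 7 now shows that $R$ is $L^a$-bounded for all $a$ in a neighbourhood of $p$. By Lemma 4(iii), this neighbourhood lies in $[q_-,q_+]$. Hence $q_-<p<q_+$.

**Part (c).** The relations between the exponents are Lemma 4(ii). If $q_-<p<q_+$, then $S$ and $S^{-1}$ are both $L^p$-bounded, so they extend to mutually inverse operators on $L^p$. The operator $(-\Delta)^{1/2}$ extends to an isomorphism from $\dot W^{1,p}$ onto $L^p$. Therefore so does $L^{1/2}=S(-\Delta)^{1/2}$. ∎

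## References

[A1] P. Auscher, On $L^p$ estimates for square roots of second order elliptic operators on $\mathbb R^n$, *Publ. Mat.* 48 (2004), 159–186. See also *On the Calderón–Zygmund lemma for Sobolev functions*, arXiv:0810.5029.

[A2] P. Auscher, On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\mathbb R^n$ and related estimates, *Mem. Amer. Math. Soc.* 186 (2007), no. 871; arXiv:math/0506032.

[ACDH] P. Auscher, T. Coulhon, X. T. Duong, S. Hofmann, Riesz transform on manifolds and heat kernel regularity, *Ann. Sci. École Norm. Sup.* 37 (2004), 911–957.

[AE] P. Auscher, M. Egert, *Boundary Value Problems and Hardy Spaces for Elliptic Systems with Block Structure*, Birkhäuser, 2023; arXiv:2012.02448.

[AHLMT] P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$, *Ann. of Math.* 156 (2002), 633–654.

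[AM] E. Acerbi, G. Mingione, Gradient estimates for a class of parabolic systems, *Duke Math. J.* 136 (2007), 285–320.

[B] S. Bechtel, $L^p$-estimates for the square root of elliptic systems with mixed boundary conditions II, arXiv:2201.09561.

[BK] S. Blunck, P. C. Kunstmann, Weak type $(p,p)$ estimates for Riesz transforms, *Math. Z.* 247 (2004), 137–148.

[C] T. Coulhon, Dimension à l'infini d'un semi-groupe analytique, *Bull. Sci. Math.* 114 (1990), 485–500.

[CDLY] P. Chen, X. T. Duong, J. Li, L. Yan, Riesz transforms on complete Riemannian manifolds for $p>2$, arXiv:2611.35488.

[CP] L. Caffarelli, I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, *Comm. Pure Appl. Math.* 51 (1998), 1–21.

[D] E. B. Davies, Uniformly elliptic operators with measurable coefficients, *J. Funct. Anal.* 132 (1995), 141–169.

[G] F. W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, *Acta Math.* 130 (1973), 265–277.

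[H] M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006.

[HM] S. Hofmann, J. M. Martell, $L^p$ bounds for Riesz transforms and square roots associated to second order elliptic operators, *Publ. Mat.* 47 (2003), 497–515.

[Sh] Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, *Ann. Inst. Fourier* 55 (2005), 173–197.

[Sn] I. Ya. Shneiberg, Spectral properties of linear operators in interpolation families of Banach spaces, *Mat. Issled.* 9 (1974), 214–229.

[Z] M. Zafran, Spectral theory and interpolation of operators, *J. Funct. Anal.* 36 (1980), 185–204.
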